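\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Uniqueness and symmetry of primitive potentials]{On the uniqueness of dressing functions and the symmetry of primitive potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

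\begin{abstract}
A primitive potential of the Schr\"odinger operator is built from two nonnegative dressing functions $R_1$ and $R_2$, which are usually regarded as not being determined by it. We find all pairs of bounded measurable dressing functions that give the same potential. The pair is unique if and only if $R_1R_2\neq1$ almost everywhere, and in that case the potential is symmetric if and only if $R_1=R_2$. For equal dressing functions we compute the Weyl functions in closed form, and we show that, if the value $+\infty$ is allowed, every symmetric potential in the closure of the multisoliton potentials arises exactly once. For dressing functions bounded away from zero on finitely many bands, we prove that the potential is finite-gap exactly when $R_1R_2=1$, and that it is always asymptotic to explicit finite-gap potentials as $x\to\pm\infty$.

\begin{description}
\item[Keywords] Schr\"odinger equation, primitive potentials, soliton gas, inverse spectral problem
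\end{description}
\end{abstract}

\maketitle

\section{Introduction}

The Korteweg--de Vries equation
\begin{equation}
u_t=6uu_x-u_{xxx}\label{eq:KdV}
\end{equation}
is solved by describing the potential of the Schr\"odinger operator
\begin{equation}
L=-\frac{d^2}{dx^2}+u(x),\quad -\infty<x<\infty,\label{eq:L}
\end{equation}
by data that evolve in a simple way. For decaying potentials these are the scattering data, and for finite-gap potentials they are a curve and a divisor. In both theories the potential and the data determine each other.

A third family, the \emph{primitive potentials}, was introduced by Dyachenko, Zakharov and Zakharov \cite{DZZ15,DZZ16} by letting the number of solitons tend to infinity in the dressing method. These potentials lie in the class studied by Marchenko \cite{Mar91}, and now serve as models of a soliton gas. Their data are two \emph{dressing functions} $R_1$ and $R_2$. Since an $N$-soliton potential can be dressed in $2^N$ ways, it was expected from the start that a primitive potential does not determine its data \cite{DZZ15,NZZ}.

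Nabelek, Zakharov and Zakharov \cite{NZZ} considered the reduction $R_1=R_2$. They showed that it gives symmetric potentials, computed their Taylor coefficients by successively inverting singular integral operators, and identified the case $R_1=R_2=1$ with the elliptic potential. Nabelek \cite{Nab} then obtained all finite-gap potentials, up to an additive constant, by taking $R_1=1/R_2$ to be the exponential of an odd polynomial on the bands. He suggested that most other dressings give potentials that are not finite-gap, but are asymptotically so. The case $R_2=0$ is well understood, see Girotti, Grava, Jenkins and McLaughlin \cite{GGJM} and Rybkin \cite{Ryb}. For two analytic dressing functions on one band, Yan, Geng and Wei \cite{YGW} found the long-time asymptotics. Zhu \cite{Zhu}, and Grava, Jenkins, Zhang and Zhang \cite{GJZZ} for the nonlinear Schr\"odinger equation, showed that similar contour problems, with an additional jump on the real axis, arise from step-like elliptic initial data, and proved their unique solvability.

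These works leave three questions open. When do two dressings give the same potential? Which dressings give symmetric potentials, and which symmetric potentials arise? Which dressings give finite-gap potentials, and what do the others look like at infinity?

In this paper we answer these questions, assuming no regularity of the dressing functions. The answers are governed by the function
\[
r=\frac{1-R_1R_2}{1+R_1R_2},
\]
whose modulus turns out to be that of the reflection coefficient at negative energies (Theorem~\ref{thm:spec}). Our main result describes all bounded dressings of a given potential (Theorem~\ref{thm:gauge}). It implies that, contrary to the expectation above, the dressing is unique unless $r$ vanishes on a set of positive measure (Theorem~\ref{thm:unique}). We deduce a necessary and sufficient condition for symmetry, solve the symmetric reduction in closed form, and determine its range (Section~\ref{sec:sym}). Finally, we prove the statement suggested in \cite{Nab}, for any finite number of bands on which both dressing functions are bounded away from zero (Theorem~\ref{thm:asym}). We do not treat rates of convergence or long-time asymptotics.

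\section{Primitive potentials}

In this section, we formulate the contour problem in $L^2$ and show that it always has exactly one solution. We write the energy as $E=-\la^2$, so that the spectral parameter of \cite{NZZ} is $k=i\la$ and the cuts lie on the real axis.

\subsection{The contour problem}
Fix $\ka>0$. A \emph{dressing} is a pair $(R_1,R_2)$ of nonnegative functions in $L^\infty(0,\ka)$. The setting of \cite{NZZ} is that of positive H\"older functions on $[k_1,k_2]$, extended by zero, with $\ka=k_2$.

Let $\Omega=\widehat{\CC}\setminus[-\ka,\ka]$, and put
\[
\cC\varphi(\la)=\frac1\pi\int_{-\ka}^{\ka}\frac{\varphi(q)}{\la-q}\,dq,\qquad \cH=\{\cC\varphi:\varphi\in L^2(-\ka,\ka)\}.
\]
For a function $F$ with boundary values on the cut we write
\[
\langle F\rangle(q)=\frac{F(q+i0)+F(q-i0)}{2},\qquad [F](q)=\frac{F(q-i0)-F(q+i0)}{2i},
\]
so that $[\cC\varphi]=\varphi$. We call $F$ \emph{real} if $F(\bar\la)=\overline{F(\la)}$. Let $\cP$ be the space of sums of a polynomial and an element of $\cH$. It is invariant under $\la\to-\la$ and under multiplication by polynomials. We use two standard facts about Hardy spaces \cite{Gar}.

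\begin{enumerate}
\item[(H1)] A function holomorphic on $\Omega$ and vanishing at infinity is in $\cH$ if and only if it is in $H^2$ of the upper and lower half-planes. In particular, this holds if it is bounded, and $\cH$ is invariant under multiplication by bounded holomorphic functions on $\Omega$.
\item[(H2)] If $F$ is a sum of products of two elements of $\cP$, then $[F]\in L^1$ and $F-\cC[F]$ is a polynomial. (The product of two $H^2$ functions is in $H^1$.)
\end{enumerate}

The contour problem is to find $\chi(\cdot,x,t)\in1+\cH$ such that $\psi=\chi e^{\la x-4\la^3t}$ satisfies
\begin{equation}
[\psi](p)=R_1(p)\langle\psi\rangle(-p),\qquad [\psi](-p)=-R_2(p)\langle\psi\rangle(p)\label{eq:jump}
\end{equation}
for a.e.\ $p\in(0,\ka)$. The \emph{primitive solution} $u(x,t)$ is defined by
\[
\chi=1+\frac{Q(x,t)}{2\la}+O(\la^{-2}),\qquad u=Q_x,
\]
and $u(x,0)$ is the \emph{primitive potential}. Write $\chi=1+\cC\varphi$, $f(p)=\varphi(p)$, $g(p)=\varphi(-p)$ and $\theta=px-4p^3t$. Then \eqref{eq:jump} becomes the system of \cite{NZZ},
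\begin{equation}
f=R_1e^{-2\theta}(1-Kf-Hg),\qquad g=-R_2e^{2\theta}(1+Hf+Kg),\label{eq:fg}
\end{equation}
where $K$ and $H$ are the operators on $L^2(0,\ka)$ with kernels $1/\pi(p+q)$ and $\mathrm{p.v.}\,1/\pi(p-q)$. Both are bounded, $K\geq0$, and $H^*=-H$.

\subsection{Solvability}
The positivity argument below is an operator form of the usual vanishing lemma, and the derivation of the Lax pair is the standard one of the dressing method.

\begin{proposition}\label{prop:exist}
For every dressing and all real $x,t$, the contour problem has a unique solution. It is real, depends analytically on $(x,t)$, and satisfies $\psi_{xx}=(\la^2+u)\psi$. The function $u$ solves \eqref{eq:KdV}. It extends holomorphically in $x$ to the strip $|\Im x|<\pi/2\ka$, where
\begin{equation}
|u(x+iy,t)|\leq|u(x,t)|/\cos^2\ka y.\label{eq:strip}
\end{equation}
\end{proposition}

\begin{proof}
Put $w_j=\sqrt{R_j}$. Substituting $f=w_1v_1$ and $g=w_2v_2$, we see that \eqref{eq:fg} is equivalent to the equation $Sv=w$ in $L^2\oplus L^2$, where
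\[
S=\begin{pmatrix}e^{2\theta}&0\\0&-e^{-2\theta}\end{pmatrix}+S_0,\qquad
S_0=\begin{pmatrix}w_1Kw_1&w_1Hw_2\\-w_2Hw_1&-w_2Kw_2\end{pmatrix}.
\]
The operator $S_0$ is self-adjoint, and $\Re(JS_0)\geq0$ for $J=\operatorname{diag}(1,-1)$. Let $t$ be real, let $y=\Im x$ satisfy $|y|<\pi/2\ka$, and put $n=|e^{\theta}v_1|^2+|e^{-\theta}v_2|^2$. Then
\[
\Re(JSv,v)\geq\int_0^\ka n\cos2py\,dp,\qquad \Im(Sv,v)=\int_0^\ka n\sin2py\,dp.
\]
Since $\cos2py+\tan\ka y\,\sin2py=\cos(2py-\ka y)/\cos\ka y\geq1$, the operator $S$ is bounded below. So is $S(x)^*=S(\bar x)$, hence $S$ is invertible. This gives existence, uniqueness and analyticity. Reality for real $x$ follows from uniqueness.

We have $Q=\frac2\pi(v,w)=\frac2\pi(v,Sv)$, so $\Im Q\leq0$ for $y>0$. Thus $-Q=F(z)$, where $z=e^{2\ka x}$ and $F$ is a Herglotz function, holomorphic off $(-\infty,0]$ and real on $(0,\infty)$. Therefore $F'(z)=c+\int_{[0,\infty)}(z+s)^{-2}d\varrho(s)$ with $c\geq0$ and $\varrho\geq0$. As $u=-2\ka zF'(z)$ and $|z+s|\geq(|z|+s)\cos\ka y$, we obtain \eqref{eq:strip}.

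Conditions \eqref{eq:jump} are preserved by $\partial_x$, by $\partial_t$ and by multiplication by $\la^2$. Hence they hold for
\[
\psi_{xx}-(\la^2+u)\psi\qquad\text{and}\qquad\psi_t-(2u-4\la^2)\psi_x+u_x\psi.
\]
After division by $e^{\la x-4\la^3t}$, the first function is $\chi_{xx}+2\la\chi_x-u\chi\in\cH$, so it vanishes because $S$ is injective. Its $\la^{-1}$ coefficient gives $u_x+4c_x-uQ=0$, where $c$ is now the $\la^{-2}$ coefficient of $\chi$. The second function becomes an element of $\cP$ with polynomial part $u_x+4c_x-uQ$, so it vanishes too. The compatibility condition of the two equations is \eqref{eq:KdV}.
\end{proof}

The time evolution replaces $(R_1,R_2)$ by $(R_1e^{8p^3t},R_2e^{-8p^3t})$, so from now on $t=0$.

\subsection{Boundary values}
For $p\in(0,\ka)$ put
\[
a(p,x)=\psi(p+i0,x),\quad b(p,x)=\psi(-p-i0,x),\quad A=\Re a,\quad B=\Re b.
\]
Solutions of the Schr\"odinger equation with fixed Cauchy data are entire in $\la$. Hence for a.e.\ $p$ these limits exist for all $x$ and solve the equation with $E=-p^2$. For real $\psi$, conditions \eqref{eq:jump} say that
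\begin{equation}
a=A-iR_1B,\qquad b=B-iR_2A.\label{eq:AB}
\end{equation}
Define
\[
r=\frac{1-R_1R_2}{1+R_1R_2},\qquad\tau_j=\frac{2R_j}{1+R_1R_2},\qquad\text{so that}\quad r^2+\tau_1\tau_2=1,\quad R_j=\frac{\tau_j}{1+r}.
\]
Then \eqref{eq:AB} is equivalent to
\begin{equation}
\bar a=ra+i\tau_1b,\qquad\bar b=rb+i\tau_2a.\label{eq:scat}
\end{equation}
Indeed, \eqref{eq:scat} follows from \eqref{eq:AB} by substitution, and the imaginary parts of \eqref{eq:scat} give back \eqref{eq:AB}.

\section{The spectrum of a primitive potential}

In this section, we identify $\psi$ with the Weyl solutions of $L$. Let $W(F,G)=F_xG-FG_x$, and put
\[
D(\la,x)=\psi(\la,x)\psi(-\la,x)=\chi(\la,x)\chi(-\la,x),\qquad \nu(p,x)=R_2A^2+R_1B^2=-\Im(ab).
\]

\begin{proposition}\label{prop:trace}
We have $W(\psi(\la),\psi(-\la))=2\la$ and
\begin{equation}
D=1+\frac2\pi\int_0^\ka\frac{p\,\nu\,dp}{\la^2-p^2},\qquad\frac2\pi\int_0^\ka\frac{\nu}{p}\,dp\leq1,\qquad u=-\frac4\pi\int_0^\ka p\,\nu\,dp.\label{eq:trace}
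\end{equation}
In particular, $-2\ka^2\leq u\leq0$. Moreover,
\begin{equation}
D=\exp\int_0^\ka\frac{2p\,\xi(p,x)}{\la^2-p^2}\,dp,\qquad \xi(p,x)=-\frac1\pi\arg D(p+i0,x)\in[0,1].\label{eq:exp}
\end{equation}
\end{proposition}

\begin{proof}
The function $D$ is real and even, and $[D](p)=\nu$, so (H2) gives the first formula in \eqref{eq:trace}. Since $D(iy)=|\chi(iy)|^2\geq0$, letting $y\to0$ gives the inequality. The Wronskian equals
\[
2\la D+\chi_x(\la)\chi(-\la)-\chi(\la)\chi_x(-\la).
\]
It is real and odd, and its boundary value $W(a,b)=(1+R_1R_2)W(A,B)$ at $p+i0$ is real. By (H2) it is a polynomial, hence equal to $2\la$. The vanishing of its $\la^{-1}$ coefficient is the formula for $u$.

Regard $D$ as a function of $s=\la^2$. By \eqref{eq:trace}, either $D\equiv1$, or $\Im D<0$ for $\Im s>0$ and $D>0$ for real $s\notin[0,\ka^2]$. So $\log D$ is holomorphic off $[0,\ka^2]$, vanishes at infinity and has bounded imaginary part. Its Cauchy representation is \eqref{eq:exp}.
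\end{proof}

Let $m_\pm(E)$ be the Weyl functions of $L$ at $x=0$; see \cite{Tes} for the Weyl theory used below. The modulus of the reflection coefficient \cite{GNP} is
\[
\mathcal R(E)=\left|\frac{m_+(E+i0)+\overline{m_-(E+i0)}}{m_+(E+i0)+m_-(E+i0)}\right|,
\]
and $u$ is called \emph{reflectionless} on a set if $\mathcal R=0$ a.e.\ there. The multiplicity rule in the next theorem was noted for H\"older dressings in \cite{Nab}.

\begin{theorem}\label{thm:spec}
Let $u$ be the primitive potential of a dressing $(R_1,R_2)$.
\begin{enumerate}
\item For $\Re\la>0$, $\la\notin(0,\ka]$, the function $\psi(\la,\cdot)$ is square integrable at $-\infty$, and $\psi(-\la,\cdot)$ is square integrable at $+\infty$.
\item The spectrum of $L$ is purely absolutely continuous and lies in $[-\ka^2,\infty)$. Its multiplicity is two on $(0,\infty)$. For a.e.\ $p$, the multiplicity at $-p^2$ is the number of nonzero values among $R_1(p)$ and $R_2(p)$.
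\item $\mathcal R(E)=0$ for $E>0$, and $\mathcal R(-p^2)=|r(p)|$ for a.e.\ $p\in(0,\ka)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\la>\ka$, \eqref{eq:trace} gives $1\leq D\leq\la^2/(\la^2-\ka^2)$. So the product of $\psi(\la,x)$ and $\psi(-\la,x)$ is bounded, while the logarithmic derivative of their ratio is $2\la/D\geq\mathrm{const}>0$. Hence $\psi(\pm\la,x)$ decays exponentially as $x\to\mp\infty$. The Green function of $L$ is therefore
\[
G(x,y;-\la^2)=\frac{\psi(\la,x)\psi(-\la,y)}{2\la},\qquad x\leq y,
\]
first for large $\la$, and then for nonreal $\la$ with $\Re\la>0$ by analytic continuation. Since $G$ is square integrable in each variable, (1) follows.

Consider the measure representing the Herglotz function $G(x,x;E)=D/2\la$. By \eqref{eq:trace} it vanishes below $-\ka^2$ and is absolutely continuous on $(-\infty,0)$ and on $(0,\infty)$. It has no atom at $0$, because $|D|\leq2$ for imaginary $E$. Hence the vectors $G(\cdot,x;i)$ lie in the absolutely continuous subspace, and their span is dense. The multiplicity is a.e.\ the rank of the kernel $\Im G(x,y;E+i0)$. This kernel equals
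\[
\frac{R_2A(x)A(y)+R_1B(x)B(y)}{2p}\quad\text{at }E=-p^2,\qquad
\frac{\Re\big(\overline{\psi(ik,x)}\psi(ik,y)\big)}{2k}\quad\text{at }E=k^2.
\]
By the Wronskian identity, $A,B$ are linearly independent, and so are $\Re\psi(ik),\Im\psi(ik)$. This proves (2).

By (1),
\begin{equation}
m_\pm(-\la^2)=\pm\psi_x(\mp\la,0)/\psi(\mp\la,0).\label{eq:m}
\end{equation}
For $E=k^2>0$ we have $\overline{\psi(ik)}=\psi(-ik)$, so $\mathcal R=0$. For $E=-p^2$ we get $\mathcal R=|W(\bar a,b)/W(a,b)|$, which equals $|r|$ by \eqref{eq:scat}.
\end{proof}

\section{Equivalent dressings}

In this section, we determine when two dressings give the same potential. Let $\cG$ be the group of bounded real holomorphic functions $h$ on $\Omega$ such that
\[
h(\infty)=1,\qquad h(\la)h(-\la)=1.
\]
For $p\in(0,\ka)$ we write $h=h(p+i0)$. Quantities attached to a second dressing carry a tilde.

\begin{theorem}\label{thm:gauge}
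Two dressings $(R_1,R_2)$ and $(\wt R_1,\wt R_2)$ give the same potential if and only if there is $h\in\cG$ such that
\begin{equation}
\wt r=\frac{\bar h}{h}\,r,\qquad\wt\tau_1=|h|^2\tau_1,\qquad\wt\tau_2=|h|^{-2}\tau_2\quad\text{a.e.\ on }(0,\ka).\label{eq:gauge}
\end{equation}
In this case $\wt\psi=h\psi$.
\end{theorem}

\begin{proof}
If $h$ is real and $h(\la)h(-\la)=1$, then the boundary values of $h\psi$ are $a'=ha$ and $b'=b/h$. By \eqref{eq:scat},
\begin{equation}
\overline{a'}=\frac{\bar h}{h}\,r\,a'+i|h|^2\tau_1b',\qquad\overline{b'}=\frac{h}{\bar h}\,r\,b'+i|h|^{-2}\tau_2a'.\label{eq:transform}
\end{equation}
Suppose that $h\in\cG$ satisfies \eqref{eq:gauge}. Then $h\chi\in1+\cH$ by (H1), and \eqref{eq:transform} is \eqref{eq:scat} for the second dressing. Hence $\wt\chi=h\chi$, the difference $\wt Q-Q$ is constant, and $\wt u=u$.

Conversely, let $\wt u=u$. For $\la>\ka$ both $\psi$ and $\wt\psi$ are Weyl solutions at $-\infty$, so they are proportional. By analytic continuation,
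\[
\wt\psi=h\psi,\qquad h(\la)=\frac{W(\wt\psi(\la),\psi(-\la))}{2\la},
\]
on $\CC\setminus[-\ka,\ka]$. The function $h$ is real and holomorphic, and $h=\wt\chi/\chi\to1$ at infinity. Comparing Wronskians gives $h(\la)h(-\la)=1$. The solutions $\wt a,\wt b$ are linearly independent, so \eqref{eq:transform} implies \eqref{eq:gauge}. It remains to show that $h$ is bounded.

Both dressings are bounded, so $r,\wt r\geq-1+\varepsilon$ for some $\varepsilon>0$, and the $\tau_j,\wt\tau_j$ are bounded. Suppose that $h(p+i0)$ is not real. As $r$ and $\wt r$ are real, either $r=\wt r=0$ or $\bar h/h=-1$. In both cases $\wt r=-r$, so $|r|\leq1-\varepsilon$ and $\tau_1\tau_2\geq\varepsilon$. Thus
\[
|h|^2\leq\wt\tau_1\tau_2/\varepsilon,\qquad|h|^{-2}\leq\wt\tau_2\tau_1/\varepsilon.
\]
Using $h(-p+i0)=1/\overline{h(p+i0)}$, we find a constant $C\geq1$ such that, for a.e.\ $q\in(-\ka,\ka)$, the number $h(q+i0)$ is either real or of modulus at most $C$. Consequently
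\begin{equation}
|[h^n]|\leq C^n,\qquad n=1,2,\ldots\label{eq:powers}
\end{equation}

Evaluating the Wronskian at $x=0$ shows that (H2) applies to $\la h$. Hence $h=1+c/\la+\cC[h]$ for some constant $c$. Since $|h(iy)|=1$ and $\cC[h](iy)=O(\log1/|y|)$ as $y\to0$, we have $c=0$. By \eqref{eq:powers} and the M.~Riesz theorem, $h-1$ is in $H^l$ of both half-planes for all $1<l<\infty$. Therefore $h^n-1\in\cH$ for every $n$, and
\[
|h(\la)|^n=\big|1+\cC[h^n](\la)\big|\leq1+\frac{2\ka\,C^n}{\pi\dist(\la,[-\ka,\ka])}.
\]
Taking $n$th roots and letting $n\to\infty$ gives $|h|\leq C$.
\end{proof}

\begin{theorem}\label{thm:unique}
Let $u$ be the potential of a dressing $(R_1,R_2)$, and let $Z=\{p:R_1(p)R_2(p)=1\}$. If $Z$ has measure zero, then no other dressing gives $u$. If $Z$ has positive measure, then $u$ is given by an infinite-dimensional family of dressings.
\end{theorem}

\begin{proof}
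Suppose that $|Z|=0$, and let $h\in\cG$ satisfy \eqref{eq:gauge}. Since $r\neq0$ a.e., the ratio $\bar h/h$ is real. So $h^2$ has real boundary values a.e.\ on $(0,\ka)$, and by symmetry on $(-\ka,0)$. Thus $h^2-1$ is an element of $\cH$ with no jump, which forces $h=1$.

Suppose that $|Z|>0$. For a set $F\subset Z$ of positive measure put
\[
\gamma_F(\la)=\tanh\left(\frac14\int_F\frac{dq}{\la-q}\right),\qquad\eta_F(\la)=\gamma_F(\la)-\gamma_F(-\la).
\]
The imaginary part of the integral is less than $\pi$ in modulus, so $|\gamma_F|\leq1$. Hence $\eta_F$ is a bounded, real, odd element of $\cH$. It is nonzero, since $\eta_F\sim|F|/2\la$, and its jump vanishes a.e.\ outside $F\cup(-F)$. Disjoint sets $F_j$ therefore give linearly independent functions. For any finite real combination, $h=\exp\sum c_j\eta_{F_j}$ lies in $\cG$ and has real boundary values a.e.\ where $r\neq0$. By Theorem~\ref{thm:gauge}, the dressing $(|h|^2R_1,|h|^{-2}R_2)$ gives $u$. Its contour problem has the solution $h\chi$, so different $h$ give different dressings.
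\end{proof}

\begin{remark}
By Theorem~\ref{thm:spec}, the dichotomy is intrinsic: the dressing is unique exactly when $u$ is not reflectionless on any set of negative energies of positive measure. The uniqueness is among bounded dressings. The second dressing of the elliptic potential quoted in \cite{NZZ} is unbounded, although it too has $R_1R_2=1$.
\end{remark}

\section{Symmetric primitive potentials}\label{sec:sym}

In this section, we find all dressings with a symmetric potential, and then solve the reduction $R_1=R_2$. The function $\psi(-\la,-x)$ solves the contour problem for $(R_2,R_1)$, so exchanging the dressing functions replaces $u(x)$ by $u(-x)$. Theorems~\ref{thm:gauge} and \ref{thm:unique} then give the following criterion at once.

\begin{proposition}
A primitive potential is symmetric if and only if $R_2=|h|^2R_1$ for some $h\in\cG$ whose boundary values are real a.e.\ on $\{R_1R_2\neq1\}$. If $R_1R_2\neq1$ a.e., then it is symmetric if and only if $R_1=R_2$.
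\end{proposition}

For $R_1=R_2=R$ we define
\[
\xi(p)=\frac2\pi\arctan R(p),\qquad\mu_n=\int_0^\ka2p^{2n+1}\xi(p)\,dp.
\]

\begin{theorem}\label{thm:sym}
Let $R_1=R_2=R$. Then
\begin{equation}
m_+(-\la^2)=m_-(-\la^2)=-\la\exp\left(-\int_0^\ka\frac{2p\,\xi(p)}{\la^2-p^2}\,dp\right).\label{eq:msym}
\end{equation}
Each derivative $u^{(2n)}(0)$ is a universal polynomial in $\mu_0,\ldots,\mu_n$, given by \eqref{eq:rec}--\eqref{eq:init} below. The resulting series
\begin{equation}
u(x)=-2\mu_0+4(\mu_0^2-\mu_1)x^2-\frac43\left(\mu_2-4\mu_0\mu_1+\frac83\mu_0^3\right)x^4+\cdots\label{eq:taylor}
\end{equation}
converges for $|x|<\pi/2\ka$.
\end{theorem}

\begin{proof}
By uniqueness, $\psi(\la,x)=\psi(-\la,-x)$. So at $x=0$ the function $\psi$ is even in $\la$ and $\psi_x$ is odd. Hence $D=\psi^2$, and the Wronskian identity becomes $\psi\psi_x=\la$, that is, $\psi_x/\psi=\la/D$. Also $a=b=A(1-iR)$ at $x=0$, and $a\neq0$ a.e.\ by the uniqueness theorem for $H^2$. Therefore $\arg D(p+i0,0)=-2\arctan R$, and \eqref{eq:msym} follows from \eqref{eq:exp} and \eqref{eq:m}.

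Expand $M=\psi_x/\psi=\la-\sum_{n\geq0}\sigma_n(x)\la^{-n-1}$ at infinity. The Riccati equation $M_x+M^2=\la^2+u$ gives
\begin{equation}
u=-2\sigma_0,\qquad\sigma_n'=-2\sigma_{n+1}+\sum_{j+l=n-1}\sigma_j\sigma_l,\label{eq:rec}
\end{equation}
and \eqref{eq:msym} gives the initial values
\begin{equation}
\sigma_{2n+1}(0)=0,\qquad1-\sum_{n\geq0}\sigma_{2n}(0)z^{n+1}=\exp\Big(-\sum_{n\geq0}\mu_nz^{n+1}\Big).\label{eq:init}
\end{equation}
Repeated differentiation of \eqref{eq:rec} expresses $u^{(2n)}$ as a polynomial in $\sigma_0,\ldots,\sigma_{2n}$. At $x=0$,
\begin{gather*}
\sigma_0''=4\sigma_2-2\sigma_0^2,\qquad\sigma_0''''=16\sigma_4-48\sigma_0\sigma_2+16\sigma_0^3,\\
\sigma_0=\mu_0,\qquad\sigma_2=\mu_1-\tfrac12\mu_0^2,\qquad\sigma_4=\mu_2-\mu_0\mu_1+\tfrac16\mu_0^3,
\end{gather*}
which gives \eqref{eq:taylor}. Convergence follows from Proposition~\ref{prop:exist}.
\end{proof}

Thus the singular integral operators of \cite{NZZ} need not be inverted at all. Formula \eqref{eq:msym} says that $\frac2\pi\arctan R$ is the xi function of Gesztesy and Simon \cite{GS} at $x=0$, and this lets us find the range of the reduction.

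Let $\cM_\ka$ be the set of bounded continuous real potentials that have spectrum in $[-\ka^2,\infty)$ and are reflectionless on $(0,\infty)$. This is Marchenko's class, the closure under locally uniform convergence of the multisoliton potentials with spectrum in $[-\ka^2,\infty)$. Its description by Weyl functions is known, as are the bound $-2\ka^2\leq u\leq0$ and analyticity in a strip \cite{Mar91,Kot,HMR}. What is new below is the correspondence with dressing functions.

\begin{theorem}\label{thm:range}
Let $R:(0,\ka)\to[0,+\infty]$ be measurable. As $n\to\infty$, the primitive potentials with $R_1=R_2=\min(R,n)$ converge locally uniformly to a potential $u_R$, for which the conclusions of Theorem~\ref{thm:sym} hold. The map $R\mapsto u_R$ is a bijection from such functions, modulo null sets, onto the symmetric potentials in $\cM_\ka$.
\end{theorem}

\begin{proof}
By \eqref{eq:strip} and Proposition~\ref{prop:trace}, the approximating potentials form a normal family in the strip and are uniformly bounded on the real line. Weyl functions are continuous under bounded locally uniform convergence. So every limit point is symmetric and satisfies \eqref{eq:msym}. By the Borg--Marchenko theorem the limit point is unique, and the Taylor coefficients pass to the limit. The function $m$ in \eqref{eq:msym} is purely imaginary for $E>0$, and both $m$ and $1/m$ are holomorphic off $[-\ka^2,\infty)$. Hence $u_R\in\cM_\ka$. Since $m$ determines $\xi$, the map is injective.

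Let $u\in\cM_\ka$ be symmetric. Then $m_+=m_-=m$, and $G(0,0;E)=-1/2m(E)$ is a Herglotz function. Its boundary argument is $0$ below $-\ka^2$. It is $\pi/2$ a.e.\ on $(0,\infty)$, because $m=-\bar m$ there. At $E=-p^2$ denote it by $\pi\xi(p)$, where $0\leq\xi\leq1$. A Herglotz function is determined by its boundary argument up to a positive factor, which is fixed here by $m\sim-\la$. So $m$ is given by \eqref{eq:msym}, and $u=u_R$ with $R=\tan(\pi\xi/2)$.
\end{proof}

For example, $R\equiv+\infty$ gives $m=-\la+\ka^2/\la$, which is the Weyl function of the soliton $-2\ka^2/\cosh^2\ka x$. Its poles at $\pm i\pi/2\ka$ show that the radius of convergence cannot be improved in this class.

\section{Finite-gap potentials and the behavior at infinity}

In this section, $\Ga$ is a union of finitely many disjoint intervals $[\alpha_j,\beta_j]$ with $0<\alpha_j<\beta_j\leq\ka$. All dressing functions vanish outside $\Ga$ and are bounded away from zero on $\Ga$. By Theorem~\ref{thm:spec} the spectrum is
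\[
\Sigma=\{-p^2:p\in\Ga\}\cup[0,\infty).
\]
We use the known fact that a potential with spectrum $\Sigma$ is finite-gap if and only if it is reflectionless on $\Sigma$ (see \cite{SY}).

Remling's theorem \cite{Rem} shows that all limits of translates of $u$ at infinity are finite-gap, but it does not select a single asymptotic potential. We do this by an $L^2$ estimate, in the spirit of the scattering theory of Volberg and Yuditskii \cite{VY} for Jacobi matrices.

\begin{theorem}\label{thm:asym}
The potential $u$ is finite-gap if and only if $R_1R_2=1$ a.e.\ on $\Ga$. In all cases, let $u_-$ and $u_+$ be the finite-gap potentials with dressings $(\tau_1,1/\tau_1)$ and $(1/\tau_2,\tau_2)$ on $\Ga$. Then
\[
u(x)-u_\pm(x)\to0\quad\text{as }x\to\pm\infty.
\]
\end{theorem}

\begin{proof}
The first claim follows from part (3) of Theorem~\ref{thm:spec}. For the second, exchanging $R_1$ and $R_2$ reduces us to $x\to-\infty$. Quantities attached to $u_-$ carry the index $0$, and $C$ denotes constants independent of $x\leq0$. On $\Ga$, relations \eqref{eq:scat} give
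\begin{equation}
\bar a=ra+i\tau_1b,\qquad\bar a_0=i\tau_1b_0.\label{eq:two}
\end{equation}

\emph{Step 1: bounds on the bands.} On $\Ga$ we have $|a|^2=A^2+R_1^2B^2\leq C\nu$, so $\|a\|_{L^2(\Ga)}\leq C$ by \eqref{eq:trace}. Next, $|a_0|^2=i\tau_1D_0(p+i0)$, so $\xi_0=1/2$ on $\Ga$ in \eqref{eq:exp}. For $p\in(\alpha_j,\beta_j)$, we can only increase $|D_0(p+i0)|$ by replacing $\xi_0$ with $1$ on $(0,\alpha_j)$ and with $0$ on $(\beta_j,\ka)$. This gives
\[
|D_0(p+i0)|\leq\frac{p^2}{\sqrt{(p^2-\alpha_j^2)(\beta_j^2-p^2)}}.
\]
Hence $|a_0(p,x)|\leq\omega(p):=C\dist(p,\partial\Ga)^{-1/4}$, and $\omega\in L^3(\Ga)$.

\emph{Step 2: weak convergence.} We claim that, for every $\phi\in L^\infty(\Ga)$,
\begin{equation}
\int_\Ga\phi\,a_0a\,dp\to0,\qquad\int_\Ga\phi\,a_0^2\,dp\to0\qquad(x\to-\infty).\label{eq:weak}
\end{equation}
For each $x\leq0$, the function $\psi-\cC(1_\Ga[\psi])$ is holomorphic and bounded in the half-plane $\Re\la\geq0$. On the imaginary axis it is bounded by $C$, by Step 1 and because $|\psi|^2=D\leq1$ there. By the Phragm\'en--Lindel\"of principle it is bounded by $C$ throughout. The same holds for $\psi_0$. H\"older's inequality and Step 1 now give
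\[
|\psi|\leq C(\Im\la)^{-1/2},\qquad|\psi_0|\leq C(\Im\la)^{-1/3}\qquad(\Re\la>0,\ 0<\Im\la\leq1).
\]
Let $\phi$ be the indicator of an interval $I\subset\Ga$. By Cauchy's theorem for $H^1$ functions, the integrals in \eqref{eq:weak} equal the integrals of $\psi_0\psi$ and $\psi_0^2$ over the other three sides of the rectangle with base $I$ and height $1$. On these sides the integrands are bounded by $C(\Im\la)^{-5/6}$. They tend to zero pointwise, since a solution that is square integrable at $-\infty$ tends to zero there when the potential is bounded. So \eqref{eq:weak} holds for step functions, by dominated convergence. Both integrals are at most $C\|\phi\,\omega\|_{L^2(\Ga)}$ in modulus, and step functions are dense in this norm. The claim follows.

\emph{Step 3: strong convergence.} Put $\delta\chi=\chi-\chi_0\in\cH$, $\delta a=a-a_0$, $\delta b=b-b_0$, and $F(\la)=\delta\chi(\la)\delta\chi(-\la)$. By (H2),
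\[
F(\la)=\frac2\pi\int_\Ga\frac{p\,[F](p)}{\la^2-p^2}\,dp,\qquad[F](p)=\Re(i\,\delta a\,\delta b).
\]
Since $F(0)=\delta\chi(0)^2\geq0$, we get $\int_\Ga[F]\,dp/p\leq0$. By \eqref{eq:two}, $\overline{\delta a}=i\tau_1\delta b+r(a_0+\delta a)$. Multiply this by $\delta a/(p\tau_1)$, take real parts and integrate. With $r_*=\|r\|_{L^\infty(\Ga)}<1$, we obtain
\[
(1-r_*)\int_\Ga\frac{|\delta a|^2}{p\tau_1}\,dp\leq\left|\int_\Ga\frac{r\,a_0\,\delta a}{p\tau_1}\,dp\right|.
\]
The right-hand side tends to zero by \eqref{eq:weak}, so $\delta a\to0$ in $L^2(\Ga)$.

\emph{Step 4: the potential.} By \eqref{eq:two}, $\nu=(|a|^2-r\Re a^2)/\tau_1$ and $\nu_0=|a_0|^2/\tau_1$. Hence \eqref{eq:trace} gives
\[
u-u_-=-\frac4\pi\int_\Ga\frac{p}{\tau_1}\left(|a|^2-|a_0|^2-r\Re a^2\right)dp.
\]
By Steps 1 and 3 we may replace $a$ by $a_0$ with an error $o(1)$. What remains tends to zero by \eqref{eq:weak}.
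\end{proof}

\section{One-zone potentials and the case of constant $R$}

We now make the last theorem explicit for $\Ga=[k_1,k_2]$. Let $\mathbf K$ and $\mathbf K'$ be the complete elliptic integrals of modulus $k_1/k_2$. The one-gap potentials with spectrum $\Sigma$ are the translates of
\[
u_*(x)=2k_1^2\sn^2(k_2x+\mathbf K,\,k_1/k_2)-k_1^2-k_2^2.
\]
For a positive function $\phi$ on $\Ga$ put
\[
X[\phi]=\frac1\pi\int_{k_1}^{k_2}\frac{\log\phi(p)}{Y(p)}\,dp,\qquad Y(p)=\sqrt{(p^2-k_1^2)(k_2^2-p^2)}.
\]

\begin{proposition}\label{prop:one}
If $\log R\in L^\infty(\Ga)$, then the dressing $(R,1/R)$ gives the potential $u_*(x-X[R])$. Consequently, in Theorem~\ref{thm:asym},
\[
u_-(x)=u_*(x-X[\tau_1]),\qquad u_+(x)=u_*(x+X[\tau_2]).
\]
\end{proposition}

\begin{proof}
For $R=1$ the potential is a translate of $u_*$ by Theorem~\ref{thm:asym}. By \eqref{eq:taylor} its value at $0$ is $k_1^2-k_2^2$, the maximum of $u_*$, so it equals $u_*$. This recovers the result of \cite{NZZ}. By translation, the dressing $(e^{2px_0},e^{-2px_0})$ gives $u_*(x-x_0)$.

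Take $x_0=X[R]$ and $\ell=\frac12\log R-px_0$. Since $\int_\Ga p\,dp/Y=\pi/2$, we have $\int_\Ga\ell\,dp/Y=0$. The domain $\widehat\CC\setminus(\Ga\cup-\Ga)$ is conformally an annulus, and the uniform measures on its boundary circles correspond to multiples of $dp/Y$. Let $V$ be the bounded harmonic function on it with boundary values $\pm\ell(p)$ at $\pm p$. Its means over both circles vanish, so it has a single-valued conjugate $V^*$, which we normalize by $V^*(\infty)=0$. Since $V(-\la)=-V(\la)$ and $V(\bar\la)=V(\la)$, the function $h=e^{V+iV^*}$ lies in $\cG$. It is real on the real axis off the cuts, and $|h|^2=Re^{-2px_0}$ on $\Ga$. By Theorem~\ref{thm:gauge}, the dressings $(e^{2px_0},e^{-2px_0})$ and $(R,1/R)$ give the same potential.
\end{proof}

These phases agree with those found for analytic dressings in the outer long-time regions in \cite{YGW}.

Finally, let $R_1=R_2=R$ be a positive constant on $[k_1,k_2]$, and put $\alpha=\frac1\pi\arctan R$. Then
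\[
m_\pm(-\la^2)=-\la\left(\frac{\la^2-k_2^2}{\la^2-k_1^2}\right)^{2\alpha},\qquad\mu_n=\frac{2\alpha}{n+1}\left(k_2^{2n+2}-k_1^{2n+2}\right).
\]
The first two terms of \eqref{eq:taylor} are the two coefficients computed in \cite{NZZ}. The modulus of the reflection coefficient on the band is $|1-R^2|/(1+R^2)$. Since $\int_\Ga dp/Y=\mathbf K'/k_2$, Proposition~\ref{prop:one} gives
\[
u(x)-u_*(x\mp\Delta)\to0\quad(x\to\pm\infty),\qquad\Delta=\frac{\mathbf K'}{\pi k_2}\log\frac{1+R^2}{2R}.
\]
Thus $R=1$ is the only constant that gives a finite-gap potential, and the only one for which the potential has another dressing.

\begin{remark}
This example explains our choice of the class $1+\cH$. In \cite{NZZ}, endpoint singularities of any order less than $1$ are admitted, and unique solvability is assumed. At $x=0$ our solution is $\chi=\big((\la^2-k_1^2)/(\la^2-k_2^2)\big)^\alpha$. The functions $\big(1+c/(\la^2-k_1^2)\big)\chi$ have the same jumps and singularities of order $1-\alpha<1$, so that condition does not single out a solution. The $L^2$ condition does.
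\end{remark}

\end{document}
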